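\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CT}{\mathop{\rm CT}\nolimits}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bcF}{\bar{\cal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Screening operators, constant terms and the $t=-q$ Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lashkevich and Pugai that identifies the singular vectors in the free field construction for sinh-Gordon form factors with the Macdonald polynomials for rectangular partitions and $t=-q$. We write a singular vector as a constant term of the Cauchy kernel and show that this constant term annihilates all summands of the Cauchy identity but one. The mechanism is the formal identity $(1+z)\sum_{k\in\Z}(-z)^k=0$. The proof needs no deformed Virasoro algebra, no bosonized Macdonald operator and no infinite products. It also gives the proportionality coefficient in closed form.
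\end{abstract}

\section{Introduction}

Singular vectors in Fock modules are often given by classical symmetric functions. For the Virasoro algebra they are Jack polynomials with rectangular partitions~\cite{MY}, and for its deformation they are Macdonald polynomials~\cite{SKAO}. A degenerate version of this correspondence occurs in the free field construction~\cite{FL} for form factors of the sinh-Gordon model. There the Macdonald parameters satisfy $t=-q$ and lie on the unit circle, where the infinite products of the generic theory diverge. Lashkevich and Pugai~\cite{LP1,LP2} introduced screening operators $Q^{(s)}$ adapted to this case. Theorem~1 of~\cite{LP2} states that they send the Fock vacuums to rectangular Macdonald polynomials.

The argument of~\cite{LP2}, the only proof of this theorem known to us, is representation theoretic. First, the operators $Q^{(s)}$ are shown to commute with a deformed Virasoro type current, by means of operator products that involve a further auxiliary current. Second, the Macdonald operator is expressed through the Virasoro type current and an additional exponential, and this expression is verified with the help of an infinite family of difference operators. Finally, the eigenvalue is computed and recognized.

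Here we dispense with the first two steps altogether. Normal ordering turns $Q^{(s)}$ into a linear functional on symmetric Laurent polynomials in $s$ variables. One shift of a variable under the constant term sign shows that this functional is an eigenvector of the transposed Macdonald operator, and the Cauchy identity does the rest. We quote only textbook properties of the Macdonald polynomials, valid for generic $q$ and~$t$. No result of~\cite{LP1,LP2} is used. We also obtain the proportionality coefficient, which was left undetermined there, and see that it is nonzero.

The general scheme has well-known precedents. Integrating the Cauchy kernel against the orthogonality weight is the standard source of integral representations for Jack and Macdonald polynomials~\cite{Mac,AOS,RW}; see also~\cite{Cai} for $t$ a positive integer power of~$q$. The shift of a variable comes from Macdonald's proof that his operator is self-adjoint~\cite[Ch.~VI, \S9]{Mac}. Closest to our argument is the second proof in Section~5 of~\cite{SKAO}, where this shift is applied to screening integrals whose weight is an infinite product over all pairs of variables. The weight of $Q^{(s)}$ is of another kind: a Vandermonde determinant times formal series that couple the variables only in disjoint pairs. What we add is the observation that the shift works for this weight too, because the coefficients of the Macdonald operator cancel the error terms.

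The paper is organized as follows. Section~\ref{sec:scr} contains the definitions and rewrites the singular vectors as constant terms. In Section~\ref{sec:mac} we state and prove the theorem.

\section{Screening operators as constant terms}
\label{sec:scr}

We take the definitions from~\cite{LP2}. Let $q\ne0$ be a complex number that is not a root of unity, and fix~$q^{1/2}$. The Heisenberg algebra has generators $d^\pm_k$, $k\in\Z\setminus\{0\}$, with
\[
[d^\pm_k,d^\pm_l]=0,\qquad
[d^+_k,d^-_l]=kA_k\delta_{k+l,0},\qquad
A_k=(q^{k/2}-q^{-k/2})(q^{k/2}-(-1)^kq^{-k/2}).
\]
For $m,n\in\Z$ the Fock spaces $\cF_{mn}$ and $\bcF_{mn}$ are generated by vacuums that satisfy ${}_{mn}\langle1|d^\pm_{-k}=0$ and $d^\pm_k|1\rangle_{mn}=0$ for $k>0$. The labels $m,n$ record the value of a zero mode. The operator $\delta$ commutes with all $d^\pm_k$ and changes the labels: $\delta|1\rangle_{mn}=|1\rangle_{m,n-2}$ and ${}_{m,n-2}\langle1|\delta={}_{mn}\langle1|$.

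The polynomial algebra $\cA=\mathbb C[c_{-1},c_{-2},\ldots]$ has two representations,
\[
\pi(c_{-k})=\frac{d^-_k-d^+_k}{A_k},\qquad
\bar\pi(c_{-k})=\frac{d^-_{-k}-d^+_{-k}}{A_k}.
\]
For $h\in\cA$ we write ${}_{mn}\langle h|={}_{mn}\langle1|\pi(h)$ and $|h\rangle_{mn}=\bar\pi(h)|1\rangle_{mn}$. The screening current is
\[
S(z)=\delta\exp\Bigl(\sum_{k>0}B_k\bar\pi(c_{-k})z^k\Bigr)\exp\Bigl(\sum_{k>0}B_k\pi(c_{-k})z^{-k}\Bigr),
\qquad
B_k=\frac{q^{k/2}-(-1)^kq^{-k/2}}k.
\]
Let $\CT$ denote the constant term in all the variables~$z_i$. The single and double screening operators are
\begin{equation}
\Sigma|_{\bcF_{mn}}=\CT z_1^{m-n+1}S(z_1),\qquad
W|_{\bcF_{mn}}=\CT z_1^{m-n+3}z_2^{m-n+1}F^n(z_2/z_1)S(z_1)S(z_2),
\label{SigmaW}
\end{equation}
where
\begin{equation}
F^n(z)=\sum_{k>0}F_kz^k,\qquad
F_k=(-1)^{k-1}\frac{q^k-\eta}{q^k+\eta},\qquad
\eta=(-1)^n.
\label{Fk}
\end{equation}
From now on $s\ge1$ has the parity of $n$, so that $\eta=(-1)^s$, and $\nu=\lfloor s/2\rfloor$. The operator $Q^{(s)}:\bcF_{mn}\to\bcF_{m,n-2s}$ is $W^\nu$ for even $s$ and $\Sigma W^\nu$ for odd~$s$. It acts on the bra vectors from the right.

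Let us normal order $Q^{(s)}$. Since $A_{-k}=(-1)^kA_k$, we have $[\pi(c_{-k}),\bar\pi(c_{-l})]=-(1+(-1)^k)kA_k^{-1}\delta_{kl}$. The contraction of $S(z)$ with $S(w)$ is therefore $\exp(-\sum_{k=2,4,\ldots}\frac2k(w/z)^k)=1-w^2/z^2$, and
\begin{equation}
S(z_1)\cdots S(z_s)=V\prod_{i=1}^sz_i^{2i-s-1}\;{:}S(z_1)\cdots S(z_s){:}\,,
\qquad
V=\prod_{i<j}\frac{z_i^2-z_j^2}{z_iz_j}.
\label{Wick}
\end{equation}
The factors $W$ group the indices into the \emph{pairs} $(1,2),(3,4),\ldots$ for even $s$, and $(2,3),(4,5),\ldots$ for odd~$s$. In the odd case the index~$1$ is unpaired. For a symmetric Laurent polynomial $f(z)=f(z_1,\ldots,z_s)$ put
\begin{equation}
I(f)=\CT\Bigl[Vf\prod_{\text{pairs}}F^n(z_{i+1}/z_i)\Bigr].
\label{Idef}
\end{equation}
Only the component of $f$ of total degree zero contributes, so $I$ extends to series whose homogeneous components are symmetric Laurent polynomials.

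In $Q^{(s)}|_{\bcF_{mn}}$ the current $S(z_i)$ acts on $\bcF_{m,n-2(s-i)}$, and by (\ref{SigmaW}) it carries the factor $z_i^{m-n+1+2(s-i)}$. Together with (\ref{Wick}) this gives
\begin{equation}
Q^{(s)}|_{\bcF_{mn}}=I\bigl(Z^{s'}\,{:}S(z_1)\cdots S(z_s){:}\bigr),
\qquad Z=z_1\cdots z_s,\qquad s'=m-n+s.
\label{QI}
\end{equation}

The functional $I$ has a more symmetric form. Formula (\ref{Fk}) makes sense for $k<0$ and gives $F_{-k}=-F_k$. Since $Vf$ is antisymmetric, we may antisymmetrize the series within each pair:
\begin{equation}
I(f)=2^{-\nu}\CT[Vf\,\Omega],\qquad
\Omega=\prod_{\text{pairs}}F(z_{i+1}/z_i),\qquad
F(z)=F^n(z)-F^n(z^{-1})=\sum_{k\ne0}F_kz^k.
\label{Isym}
\end{equation}
The factors of $\Omega$ depend on disjoint sets of variables, so $\Omega$ is a well-defined formal series. We will only multiply it by Laurent polynomials.

The inversion of all the $z_i$ multiplies $V$ by $(-1)^{s(s-1)/2}=(-1)^\nu$ and $\Omega$ by $(-1)^\nu$. Hence $I(f(z^{-1}))=I(f(z))$. Now apply (\ref{QI}) to the vacuums, noting that the substitution $(m,n)\to(-m,-n+2s)$ turns $s'$ into~$-s'$. The bra and the ket vectors come out in terms of one and the same element of~$\cA$:
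\begin{equation}
\begin{gathered}
{}_{m,n-2s}\langle1|Q^{(s)}={}_{mn}\langle N|,\qquad
Q^{(s)}|1\rangle_{-m,-n+2s}=|N\rangle_{-m,-n},\\
N=I\Bigl(Z^{-s'}\exp\sum_{k>0}B_kc_{-k}\,p_k(z)\Bigr),\qquad p_k(z)=z_1^k+\cdots+z_s^k.
\end{gathered}
\label{Ndef}
\end{equation}

\section{Singular vectors and the $t=-q$ Macdonald polynomials}
\label{sec:mac}

Let $P_\lambda$ be the monic Macdonald symmetric functions with parameters $q,t$, and let $s\times s'$ be the partition with $s$ parts equal to~$s'$. We use two standard facts~\cite[Ch.~VI, \S\S2--6]{Mac}.

First, in $s$ variables $P_\lambda(z)$ vanishes if $\lambda$ has more than $s$ nonzero parts. Otherwise it is a homogeneous polynomial of degree $|\lambda|$ that satisfies
\begin{equation}
\hat HP_\lambda=\ve_\lambda P_\lambda,\qquad
\hat H=\sum_{i=1}^s\Bigl(\prod_{j\ne i}\frac{tz_i-z_j}{z_i-z_j}\Bigr)T_i,\qquad
\ve_\lambda=\sum_{i=1}^st^{s-i}q^{\lambda_i},
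\label{eigen}
\end{equation}
where $T_i$ replaces $z_i$ by~$qz_i$. Besides, $P_{s\times s'}(z)=Z^{s'}$. In particular, $\hat H1=\ve_0=1+t+\cdots+t^{s-1}$.

Second, the Cauchy identity reads
\begin{equation}
\exp\sum_{k>0}\frac1k\,\frac{1-t^k}{1-q^k}\,p_k(x)p_k(z)=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(z),
\qquad
b_\lambda=\prod_{\square\in\lambda}\frac{1-q^{a(\square)}t^{l(\square)+1}}{1-q^{a(\square)+1}t^{l(\square)}},
\label{Cauchy}
\end{equation}
where $x=(x_1,x_2,\ldots)$, and $a(\square)$ and $l(\square)$ are the arm and leg lengths.

By the tableau formula~\cite[Ch.~VI, \S7]{Mac}, the denominators in $P_\lambda$ are products of factors $1-q^at^b$ with $a,b\ge0$ and $a+b>0$. Thus we may put $t=-q$ in all these formulas, and we do so from now on. As in~\cite{LP2}, symmetric functions of $x$ are identified with elements of $\cA$ by the algebra isomorphism
\[
[p_k]=(1-q^{-k})\,c_{-k}.
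\]
We can now state Theorem~1 of~\cite{LP2}, supplemented with the value of the coefficient.

\begin{theorem}
Let $s\ge1$, $s-n\in2\Z$ and $s'=m-n+s>0$. Then
\begin{equation}
{}_{m,n-2s}\langle1|Q^{(s)}=C_{ss'}\;{}_{mn}\langle[P_{s\times s'}]|,\qquad
Q^{(s)}|1\rangle_{-m,-n+2s}=C_{ss'}\,|[P_{s\times s'}]\rangle_{-m,-n}.
\label{main}
\end{equation}
The coefficient is nonzero and equals
\begin{equation}
C_{ss'}=(-q^{1/2})^{ss'}\,b_{s\times s'}\,\kappa_s,\qquad
\kappa_s=(-1)^{s\nu}\,\nu!\prod_{j=1}^\nu F_{s+1-2j}.
\label{C}
\end{equation}
\end{theorem}

The proof rests on one property of the functional~$I$.

\begin{lemma}
For every symmetric Laurent polynomial $f$ we have $I(\hat Hf)=\ve_0\,I(f)$.
\end{lemma}

\noindent\textit{Proof.}
Write $V\hat Hf=\sum_iU_i\,T_if$. Since $t=-q$, the coefficients are the Laurent polynomials
\begin{equation}
U_i=V\prod_{j\ne i}\frac{tz_i-z_j}{z_i-z_j}
=(-1)^{s-i}V_i\prod_{j\ne i}\frac{(z_i+z_j)(qz_i+z_j)}{z_iz_j},
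\label{U}
\end{equation}
where $V_i$ is the product $V$ formed from the variables other than~$z_i$. The operator $T_i^{-1}$ turns the $j$th factor on the right into $(z_i+z_j)(z_i+qz_j)/(z_iz_j)$. Therefore
\begin{equation}
-\eta\sum_iT_i^{-1}U_i=V\sum_i\prod_{j\ne i}\frac{z_i-tz_j}{z_i-z_j}=\ve_0V,
\label{sumU}
\end{equation}
the last equality being $\hat H1=\ve_0$ in the inverse variables.

Next, (\ref{Fk}) says that $(1+\eta q^k)F_k=(-1)^k(1-\eta q^k)$ for $k\ne0$, that is,
\begin{equation}
F(z)+\eta F(qz)=\sum_{k\in\Z}(-z)^k-\eta\sum_{k\in\Z}(-qz)^k+(\eta-1).
\label{Fshift}
\end{equation}
The two sums on the right are annihilated by $1+z$ and by $1+qz$ respectively. We claim that, as a consequence,
\begin{equation}
\CT\bigl[U_i\,(T_if)\,(\Omega+\eta\,T_i\Omega)\bigr]=0\qquad\text{for each }i.
\label{key}
\end{equation}
If $i$ is unpaired, then $\eta=-1$ and $T_i\Omega=\Omega$, so there is nothing to prove. If $i$ is paired with $j$, then $\Omega=\pm F(z_i/z_j)\Omega'$ with $\Omega'$ independent of $z_i$ and~$z_j$. By (\ref{U}), $U_i$ is divisible by $(1+z_i/z_j)(1+qz_i/z_j)$. So (\ref{Fshift}) gives
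\[
U_i\,(\Omega+\eta\,T_i\Omega)=\pm(\eta-1)\,U_i\,\Omega'.
\]
For even $s$ this is zero. For odd $s$ the series $\Omega'$ depends neither on $z_j$ nor on the unpaired variable $z_1$, while $U_i\,T_if$ is antisymmetric in these two variables. Hence $\CT[U_i(T_if)\Omega']=0$, and (\ref{key}) follows.

Finally, the constant term is invariant under~$T_i$. Using (\ref{key}) and then (\ref{sumU}), we get
\[
\CT\bigl[V(\hat Hf)\,\Omega\bigr]
=-\eta\sum_i\CT\bigl[U_i\,T_i(f\Omega)\bigr]
=-\eta\sum_i\CT\bigl[(T_i^{-1}U_i)\,f\,\Omega\bigr]
=\ve_0\CT[Vf\,\Omega].
\]
By (\ref{Isym}) this is the assertion.\hfill$\square$

\medskip
\noindent\textit{Proof of the theorem.}
By (\ref{Ndef}) we have to show that $N=C_{ss'}[P_{s\times s'}]$. Both sides are polynomials in the $c_{-k}$ whose coefficients are rational in $q^{1/2}$, with poles only at zero and at roots of unity. So we may treat $q^{1/2}$ as an indeterminate. Since
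\[
B_kc_{-k}=\frac{(-q^{1/2})^k}k\,\frac{1-t^k}{1-q^k}\,[p_k],
\]
the Cauchy identity (\ref{Cauchy}) gives
\begin{equation}
N=\sum_\lambda(-q^{1/2})^{|\lambda|}\,b_\lambda\,[P_\lambda]\;I\bigl(Z^{-s'}P_\lambda(z)\bigr),
\label{Nsum}
\end{equation}
where $\lambda$ has at most $s$ parts. By (\ref{eigen}), $Z^{-s'}P_\lambda(z)$ is an eigenfunction of $\hat H$ with the eigenvalue
\[
q^{-s'}\ve_\lambda=\sum_{i=1}^s(-1)^{s-i}q^{\lambda_i-s'+s-i}.
\]
The exponents here strictly decrease, so this eigenvalue equals $\ve_0=\sum_i(-1)^{s-i}q^{s-i}$ only if all $\lambda_i=s'$. By the lemma, all terms of (\ref{Nsum}) with $\lambda\ne s\times s'$ vanish. In the remaining term $Z^{-s'}P_\lambda(z)=1$. This proves (\ref{main}) with $C_{ss'}=(-q^{1/2})^{ss'}b_{s\times s'}I(1)$.

To evaluate $I(1)$, insert $V=\det(z_i^{s+1-2j})$ into (\ref{Idef}). A term of the determinant contributes exactly when it assigns exponents $(k,-k)$ with $k>0$ to every pair, and the exponent $0$ to the unpaired variable, if there is one. Thus the $\nu$ positive numbers $k=s-1,s-3,\ldots$ are distributed among the pairs, in $\nu!$ ways. All these terms have the same sign, because exchanging two pairs is an even permutation. The sequence $(s-1,1-s,s-3,3-s,\ldots)$ is an even permutation of the decreasing one, and for odd $s$ the leading $0$ adds $\nu$ inversions. Hence $I(1)=\kappa_s$. No factor in (\ref{C}) vanishes, since $q$ is not a root of unity.\hfill$\square$

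\medskip
\textbf{Remark 1.} No restriction on $|q|$ has been made, so the theorem covers the sinh-Gordon values $q=e^{-i\pi r}$ with irrational~$r$. As an identity of rational functions, $N=C_{ss'}[P_{s\times s'}]$ also persists at those roots of unity where both sides stay finite. The simplest example with a double screening operator is $s=2$, $s'=1$. Direct expansion of (\ref{Ndef}) gives
\[
N=F_1B_1^2c_{-1}^2+F_2\bigl(B_2c_{-2}+\tfrac12B_1^2c_{-1}^2\bigr)
=q\,\frac{q^2-1}{q^2+1}\,\Bigl[\frac{p_1^2-p_2}2\Bigr],
\]
in agreement with (\ref{main}) and~(\ref{C}).

\textbf{Remark 2.} The product $\kappa_s$ itself is not new. It appears in~\cite{LP1,LP2} as a vacuum matrix element in the resonance identities, and was checked by computer for $s\le9$ in~\cite{LP2}. For even $s$ it is derived in Appendix~C of~\cite{LP3} by commuting the modes of the screening current. Our evaluation of $I(1)$ is that count written with a determinant.

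\section{Conclusion}

We have obtained the relation between the singular vectors and the rectangular Macdonald polynomials, for both chiralities and together with its coefficient, from the Cauchy identity and the one-variable relation~(\ref{Fshift}). The proof shows the role of the coefficients $F_k$ in the double screening operator. They make $F(z)$ periodic or antiperiodic under $z\to qz$, up to a constant and two formal delta functions. At $t=-q$ these delta functions are supported at zeros of the Laurent polynomials~$U_i$, and so they drop out.

\end{document}
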